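\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper, left=3cm, right=3cm, top=2.5cm, bottom=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{dsfont}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathds{R}}
\newcommand{\C}{\mathds{C}}
\newcommand{\K}{\mathds{K}}
\newcommand{\re}{{\mathrm e}}
\newcommand{\ri}{{\mathrm i}}
\newcommand{\dx}{{\mathrm d}}
\newcommand{\I}{\mathds{1}}
\renewcommand{\P}{\mathds{P}}
\newcommand{\E}{\mathds{E}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rate}{\mathcal{I}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bu}{\mathbf{u}}
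\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{\vspace{-2cm} A short proof of the LDP for the largest eigenvalue of Kronecker random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the large deviation principle of Guionnet, Husson, and Reker for the largest eigenvalue of Gaussian Kronecker matrices, replacing spherical integrals by Gaussian integrals. The proof covers the real and the complex case at once. Its only random matrix inputs are the limiting spectral distribution and standard Gaussian estimates.
\end{abstract}

\section{Introduction}
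The largest eigenvalue of a Gaussian Wigner matrix of size $N$ leaves the bulk of the spectrum with a probability that is exponentially small in $N$. The exact rate was computed from the joint density of the eigenvalues by Ben Arous, Dembo, and Guionnet~\cite{BDG}, and it has become a standard tool for counting critical points of random functions~\cite{ABC}.

\medskip
For most other models no such density is available. Guionnet and Husson~\cite{GH} overcame this obstacle by tilting the law of the matrix with a spherical integral, whose asymptotics were known from~\cite{GM}. Their method was then applied to deformed Wigner matrices~\cite{McKenna} and to variance profiles~\cite{Husson}. Cook, Ducatez, and Guionnet~\cite{CDG} restricted the integral to a part of the sphere determined by the top eigenvector, and this refinement allowed Ducatez, Guionnet, and Husson~\cite{DGH} to treat general variance profiles.

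\medskip
Models built from several matrices were reached only recently. Austin~\cite{Austin} obtained large deviation principles (LDPs) for Haar unitary matrices from an entropy theory for representations. Guionnet, Husson, and Reker~\cite{GHR} proved an LDP for the largest eigenvalue of Gaussian Kronecker matrices, i.e., linear combinations of independent Gaussian matrices with matrix coefficients (cf.~\cite{AEKN}). In~\cite{GHR2}, they treat polynomials by applying spherical integrals to $L_zL_z^*$, where $L_z$ is a linearization, and obtain a rate function of a different form, given by a limit of variational problems. Both~\cite{GHR} and~\cite{GHR2} draw on the asymptotics of spherical integrals, an LDP for normalized Wishart matrices, and the convergence of the extreme eigenvalues.

\medskip
In this article, we prove the theorem of~\cite{GHR} without these three results. We integrate over the whole space instead of the sphere, so that the integral is Gaussian and equals a power of a determinant. For the upper bound, we translate the variable of integration along a top eigenvector. This replaces the localization of the spherical integral and the removal of further outliers in~\cite[Sect.~4]{GHR}, and the degenerate profiles of~\cite[Sect.~5]{GHR} need no separate treatment. For the lower bound, we bound a restricted Gaussian integral by the unrestricted one. This inequality gives the cost of a tilt and also shows that a suitable tilt exists, so we never compute the outliers of the tilted matrix as in~\cite[Sect.~6]{GHR}.

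\medskip
Several ideas are taken from the works above. Tilting by an integral over vectors comes from~\cite{GH}, restricting it according to the top eigenvector from~\cite{CDG,DGH}, and the matrix-valued profile from~\cite{GHR}. Finding the tilt by applying the intermediate value theorem to the tilted mean of the largest eigenvalue is due to~\cite{CDG}. Gaussian vectors already serve in~\cite{GM,CDG} as a tool for analyzing spherical integrals. Our contribution is to carry out the whole argument with the Gaussian integral itself.

\subsection{Definition of the Model}
Fix integers $k,L\geq1$. We study the $NL\times NL$ matrix
\begin{equation}\label{eq-model}
\bX=\bX^{(N)}_\beta:=\sum_{j=1}^kA_j\otimes W_j+A_0\otimes\Id_N
\end{equation}
under the following assumption.

\begin{assumption}\label{assu}
Let $(\beta,\K)$ be $(1,\R)$ or $(2,\C)$, and set
\begin{displaymath}
n:=\beta N/2.
\end{displaymath}
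The matrices $A_0,\dots,A_k\in\K^{L\times L}$ are self-adjoint, deterministic, and independent of $N$. The matrices $W_1,\dots,W_k\in\K^{N\times N}$ are self-adjoint and independent, with density proportional to $\exp(-\frac n2\Tr W^2)$. That is, they are GOE ($\beta=1$) or GUE ($\beta=2$) matrices whose off-diagonal entries have variance $1/N$.
\end{assumption}

For an $NL\times NL$ matrix $\bT$, let $\tau[\bT]$ be the $L\times L$ matrix obtained by applying $\frac1N\Tr$ to each $N\times N$ block. Further, put $\cS[T]:=\sum_{j=1}^kA_jTA_j$. The limiting spectrum of~\eqref{eq-model} is described by the following classical result.

\begin{lemma}\label{lem-global}
There is a compactly supported measure $\mu$ on $\R$, with values in the positive semi-definite matrices in $\K^{L\times L}$ and total mass $\Id_L$, such that $\E\,\tau[f(\bX)]\to\int f\,\dx\mu$ for every polynomial $f$. For $\Im z>0$, the matrix $M(z):=\int(s-z)^{-1}\mu(\dx s)$ is the unique solution with positive definite imaginary part of the Matrix Dyson Equation
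\begin{equation}\label{eq-MDE}
-M(z)^{-1}=z\Id_L-A_0+\cS[M(z)].
\end{equation}
\end{lemma}

The convergence is Voiculescu's asymptotic freeness theorem (see~\cite{Voiculescu} and~\cite[Sect.~5.4]{AGZ}). We refer to~\cite{Lehner} or~\cite[Sect.~5]{HT} for~\eqref{eq-MDE} and to~\cite{HRS} for the uniqueness. We write $\mu_\infty:=\frac1L\Tr\mu$ for the limiting spectral measure, $m:=\frac1L\Tr M$ for its Stieltjes transform, and $r_\infty$ for the right end of its support. By positivity, $\mu$ and $\mu_\infty$ have the same support.

\subsection{Statement of the Main Result}
We first recall the rate function of~\cite{GHR}. Let $x>r_\infty$ and $\theta>0$. If $2\theta\geq-m(x)$, set $y_\theta:=x$. Otherwise, let $y_\theta$ be the unique $y>x$ with $-m(y)=2\theta$. For $\Psi$ in the set $\Sym_L^{+,1}(\K)$ of positive semi-definite matrices of trace one, define
\begin{align}
J(x,\theta)&:=\theta y_\theta-\frac12\big(1+\ln(2\theta)\big)-\frac12\int\ln(y_\theta-s)\,\mu_\infty(\dx s),\label{eq-defJ}\\
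K(\theta,\Psi)&:=L^2\theta^2\Tr[\Psi\cS[\Psi]]+L\theta\Tr[A_0\Psi]+\frac12\big(\ln\det\Psi+L\ln L\big),\label{eq-defK}\\
\phi(\theta,x,\Psi)&:=-\frac{M(y_\theta)}{2\theta L}+\Big(1+\frac{m(x)}{2\theta}\Big)_+\Psi,\label{eq-defphi}\\
\cF(\theta,x,\Psi,\beta)&:=\beta\big(LJ(x,\theta)-K(\theta,\phi(\theta,x,\Psi))\big).\label{eq-defF}
\end{align}
We will see that $\cF$ vanishes for small $\theta>0$, and we extend it by zero to $\theta=0$.

\begin{theorem}[{\cite[Thms.~1.3 and~1.4]{GHR}}]\label{thm-main}
Under Assumption~\ref{assu}, the largest eigenvalue of $\bX^{(N)}_\beta$ satisfies an LDP with speed $N$ and good rate function $\rate_\beta$. Here $\rate_\beta=+\infty$ on $(-\infty,r_\infty)$, $\rate_\beta(r_\infty)=0$, and
\begin{equation}\label{eq-rate}
\rate_\beta(x)=\inf_{\substack{\Psi\in\Sym_L^{+,1}(\K)\\ \Tr[\Psi\cS[\Psi]]\neq0}}\ \sup_{\theta\geq0}\cF(\theta,x,\Psi,\beta),\qquad x>r_\infty.
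\end{equation}
\end{theorem}

\begin{remark}
Formula~\eqref{eq-defK} corrects two misprints in~\cite{GHR}. There, $L\ln L$ has the opposite sign, and the two traces contain transposes, which matter only if some $A_j$ is not real. To see that the corrections are needed, take $k=1$ and $A_1=\Id_L$. The largest eigenvalue is then a shift of that of $W_1$, so its rate function tends to zero as $x\downarrow r_\infty$. The opposite sign would give $\rate_\beta(x)\geq\beta L\ln L$ for all $x>r_\infty$. For $A_0=\big(\begin{smallmatrix}0&-\ri\\ \ri&0\end{smallmatrix}\big)$, the transposes would give $\rate_2(x)\geq-2\Tr[A_0M(x)]$, which has a positive limit as $x\downarrow r_\infty$.
\end{remark}

\subsection{General Notation}
Boldface letters stand for vectors in $\K^{NL}$ and matrices acting on them. We write $\Sym_L$, $\Sym_L^+$, and $\Sym_L^{++}$ for the self-adjoint, positive semi-definite, and positive definite matrices in $\K^{L\times L}$, and likewise omit $\K$ from $\Sym_L^{+,1}$. Inequalities between matrices refer to quadratic forms, and scalars are identified with multiples of the identity. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_F$ is the Frobenius norm. The largest eigenvalue of $\bT$ is $\lambda_1(\bT)$, and $\lambda_1:=\lambda_1(\bX)$. An $N$-dependent event is called \emph{negligible} if, for some $c>0$, its probability is at most $\re^{-cN^2}$ for all large $N$.

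\section{Outline of the Argument}\label{sect-outline}
We work at speed $n=\beta N/2$, which makes the real and the complex case identical. The first step is to rewrite the rate function. For $y>r_\infty$, let
\begin{displaymath}
G(y):=-M(y)=\int\frac{\mu(\dx s)}{y-s}\in\Sym_L^{++},\qquad V(y):=L\int\ln(y-s)\,\mu_\infty(\dx s).
\end{displaymath}
We introduce the functions
\begin{align}
h_y(H)&:=\Tr[(y-A_0)H]-\tfrac12\Tr[H\cS[H]],&&H\in\Sym_L,\nonumber\\
\Phi_y(H)&:=h_y(H)-\ln\det H-L,&&H\in\Sym_L^{++},\label{eq-defPhi}\\
F_y(T)&:=\Phi_y(G(y)+T)-V(y),&&T\in\Sym_L^{+},\nonumber
\end{align}
and set
\begin{equation}\label{eq-defI}
I(x):=\inf_{\Psi\in\Sym_L^{+,1}}\ \sup_{t\geq0}F_x(t\Psi),\qquad x>r_\infty.
\end{equation}
The next statement is deterministic and is checked in Section~\ref{sect-rate}.

\begin{proposition}\label{prop-rate}
Let $x>r_\infty$ and $\Psi\in\Sym_L^{+,1}$. Then:
\begin{itemize}
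\item[(i)] $F_x(0)=0$.
\item[(ii)] As $t\to\infty$, $F_x(t\Psi)$ tends to $-\infty$ if $\Tr[\Psi\cS[\Psi]]\neq0$, and to $+\infty$ otherwise.
\item[(iii)] $\rate_\beta(x)=\frac\beta2I(x)$.
\item[(iv)] $I(x)>0$.
\end{itemize}
\end{proposition}

With the notation $P_\delta^{(N)}(x):=\frac1n\ln\P(|\lambda_1-x|\leq\delta)$, our main task is the following.

\begin{theorem}[Weak LDP]\label{thm-weak}
Every $x>r_\infty$ satisfies
\begin{equation}\label{eq-weak}
\lim_{\delta\to0}\liminf_{N\to\infty}P_\delta^{(N)}(x)=\lim_{\delta\to0}\limsup_{N\to\infty}P_\delta^{(N)}(x)=-I(x).
\end{equation}
\end{theorem}

We now describe the integral on which the proof is based. Let $\dx\bu$ be the Lebesgue measure on $\K^{NL}$, normalized by $\int\re^{-n\|\bu\|^2}\dx\bu=1$. For positive definite $\bB$, we then have
\begin{equation}\label{eq-gauss}
\int\re^{-n\langle\bu,\bB\bu\rangle}\dx\bu=(\det\bB)^{-\beta/2}=\exp\Big(-n\cdot\frac1N\ln\det\bB\Big).
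\end{equation}
Given $\bu\in\K^{NL}$, let $U\in\K^{L\times N}$ be the matrix whose rows are the $L$ blocks of $\bu$. The \emph{profile} of $\bu$ is $\rho(\bu):=UU^*\in\Sym_L^+$. It satisfies $\Tr[T\rho(\bu)]=\langle\bu,(T\otimes\Id_N)\bu\rangle$ for $T\in\Sym_L$, so unit vectors have their profile in $\Sym_L^{+,1}$. Define the \emph{restricted Gaussian integral}
\begin{equation}\label{eq-defZ}
Z_y(H,\eps):=\int\I_{\{\|\rho(\bu)-H\|\leq\eps\}}\,\re^{-n\langle\bu,(y-\bX)\bu\rangle}\dx\bu.
\end{equation}
Its expectation is computed in Section~\ref{sect-annealed}.

\begin{proposition}\label{prop-annealed}
For $y>r_\infty$ and $H\in\Sym_L^{++}$, there is a constant $C=C(y,H)$ such that, for every $\eps\in(0,1)$ and all large $N$,
\begin{displaymath}
\Big|\frac1n\ln\E[Z_y(H,\eps)]+\Phi_y(H)\Big|\leq C\eps.
\end{displaymath}
\end{proposition}

If $\lambda_1<y$, then~\eqref{eq-gauss} bounds $Z_y(H,\eps)$ from above by roughly $\re^{-nV(y)}$. This leads to the lower bound in~\eqref{eq-weak} (Section~\ref{sect-lower}). If, in addition, $\lambda_1$ is close to $y$ and has an eigenvector of profile $\Psi$, then this bound is almost attained at each $H=G(y)+t\Psi$. This leads to the upper bound (Section~\ref{sect-upper}). Both steps use the following consequences of Gaussian concentration, which we derive in Appendix~\ref{app}.

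\begin{lemma}\label{lem-conc}
The following statements hold.
\begin{itemize}
\item[(i)] The sequence $(\E\lambda_1)_N$ is bounded. There is $c>0$ such that, for all $N$, all deterministic self-adjoint $\bD$, and all $s>0$,
\begin{displaymath}
\P\big(|\lambda_1(\bX+\bD)-\E\lambda_1(\bX+\bD)|\geq s\big)\leq2\re^{-cNs^2}.
\end{displaymath}
\item[(ii)] For $y<r_\infty$, the event $\{\lambda_1\leq y\}$ is negligible.
\item[(iii)] Let $y>r_\infty$ and $\eta,\eps>0$. Outside a negligible event, $\lambda_1\leq y-\eta$ implies
\begin{equation}\label{eq-typical}
\big\|\tau[(y-\bX)^{-1}]-G(y)\big\|\leq\eps,\qquad\Big|\frac1N\ln\det(y-\bX)-V(y)\Big|\leq\eps.
\end{equation}
\end{itemize}
\end{lemma}

Lastly, we need the typical value of $\lambda_1$. It is known from~\cite{HT,Schultz,AEKN}, but we obtain it from the upper bound at the end of Section~\ref{sect-upper}.

\begin{lemma}\label{lem-edge}
As $N\to\infty$, $\E\lambda_1\to r_\infty$.
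\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Extend $I$ by $I(r_\infty):=0$ and $I:=+\infty$ on $(-\infty,r_\infty)$. Then~\eqref{eq-weak} holds for all $x\in\R$: for $x<r_\infty$ by Lemma~\ref{lem-conc}(ii), and for $x=r_\infty$ by Lemmas~\ref{lem-conc}(i) and~\ref{lem-edge}. Moreover, $\lambda_1$ is exponentially tight by Lemma~\ref{lem-conc}(i). These two properties imply the LDP at speed $n$ with rate function $I$, and that $I$ is good~\cite[Thm.~4.1.11 and Lem.~1.2.18]{DZ}. By Proposition~\ref{prop-rate}(iii), this is the claim.
\end{proof}

\section{Proof of Proposition~\ref{prop-annealed} (The Annealed Gaussian Integral)}\label{sect-annealed}
The weight in~\eqref{eq-defZ} leads to a Gaussian computation both for fixed $\bu$ and for fixed $\bX$. We start with the former, which also appears in~\cite[Sect.~3 and Lem.~6.1]{GHR}.

\begin{lemma}\label{lem-tilt}
For $\bu\in\K^{NL}$, let $\bD(\bu):=\sum_{j=1}^kA_j\otimes(U^*A_jU)^T$. For every measurable $\chi\geq0$,
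\begin{displaymath}
\E\big[\re^{-n\langle\bu,(y-\bX)\bu\rangle}\chi(\bX)\big]=\re^{-nh_y(\rho(\bu))}\,\E\big[\chi(\bX+\bD(\bu))\big].
\end{displaymath}
\end{lemma}

\begin{proof}
Put $D_j:=(U^*A_jU)^T$. The blocks of $(A_j\otimes W_j)\bu$ are the rows of $A_jUW_j^T$. Therefore,
\begin{displaymath}
\langle\bu,(y-\bX)\bu\rangle=\Tr[(y-A_0)\rho(\bu)]-\sum_{j=1}^k\Tr[D_jW_j].
\end{displaymath}
Completing the square in the density of $W_j$ shows that the factor $\re^{n\Tr[D_jW_j]}$ shifts $W_j$ by $D_j$ and contributes the constant $\exp(\frac n2\Tr D_j^2)$. Finally, $\sum_j\Tr D_j^2=\Tr[\rho(\bu)\cS[\rho(\bu)]]$.
\end{proof}

\begin{lemma}\label{lem-profile}
Fix $\eta,\eps>0$ and $t\geq0$. Let $\bB\geq\eta$ and $\|\bw\|^2=t$, and let $\bg$ have the law $(\det\bB)^{\beta/2}\re^{-n\langle\bu,\bB\bu\rangle}\dx\bu$. Then
\begin{displaymath}
\big\|\rho(\bg+\bw)-\tau[\bB^{-1}]-\rho(\bw)\big\|\leq\eps
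\end{displaymath}
with probability $1-\cO(1/N)$, uniformly in $\bB$ and $\bw$.
\end{lemma}

\begin{proof}
The vector $\bg$ is a centered (real or circular complex) Gaussian with covariance $\bB^{-1}/N$. For $T\in\Sym_L$ with $\|T\|\leq1$ and $\bT:=T\otimes\Id_N$, we have
\begin{displaymath}
\Tr\big[T(\rho(\bg+\bw)-\rho(\bw))\big]=\langle\bg,\bT\bg\rangle+2\Re\langle\bT\bw,\bg\rangle.
\end{displaymath}
The first term has mean $\Tr[T\tau[\bB^{-1}]]$ and variance $\frac2{\beta N^2}\Tr[(\bT\bB^{-1})^2]\leq\frac{2L}{N\eta^2}$. The second is centered with variance at most $\frac{4t}{N\eta}$. Now apply Chebyshev's inequality for each $T$ in a basis of $\Sym_L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-annealed}]
By Fubini's theorem and Lemma~\ref{lem-tilt},
\begin{displaymath}
\E[Z_y(H,\eps)]=\int\I_{\{\|\rho(\bu)-H\|\leq\eps\}}\,\re^{-nh_y(\rho(\bu))}\dx\bu.
\end{displaymath}
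On the domain of integration, $h_y(\rho(\bu))=\Phi_y(H)+\ln\det H+\Tr[H^{-1}\rho(\bu)]+\cO(\eps)$, with a constant depending only on $y$, $H$, and the model. Hence,
\begin{displaymath}
\E[Z_y(H,\eps)]=\re^{-n(\Phi_y(H)+\cO(\eps))}\int\I_{\{\|\rho(\bu)-H\|\leq\eps\}}(\det H)^{-n}\re^{-n\Tr[H^{-1}\rho(\bu)]}\dx\bu.
\end{displaymath}
The last integral tends to one by Lemma~\ref{lem-profile} with $\bB=H^{-1}\otimes\Id_N$ and $\bw=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm-weak}: Weak LDP Upper Bound}\label{sect-upper}
In this section, we show the first half of~\eqref{eq-weak} and deduce Lemma~\ref{lem-edge} from it.

\begin{proposition}\label{prop-upper}
If $x>r_\infty$, then $\lim_{\delta\to0}\limsup_{N\to\infty}P_\delta^{(N)}(x)\leq-I(x)$.
\end{proposition}

\begin{proof}
For $\Psi\in\Sym_L^{+,1}$, let $\Omega_\delta(\Psi)$ be the event that $|\lambda_1-x|\leq\delta$ and that $\lambda_1$ has a unit eigenvector $\bv$ with $\|\rho(\bv)-\Psi\|\leq\delta$. Fix $t\geq0$, $\eta>0$, and $\eps\in(0,1)$, and take $\delta\in(0,\eta]$ with $t\delta\leq\eps/3$. Set
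\begin{displaymath}
y:=x+2\eta,\qquad H:=G(y)+t\Psi.
\end{displaymath}
On $\Omega_\delta(\Psi)$ we have $\eta\leq y-\lambda_1\leq3\eta$. By Lemma~\ref{lem-conc}(iii), removing a negligible event from $\Omega_\delta(\Psi)$ leaves an event $\Omega'$ on which~\eqref{eq-typical} holds with $\eps/3$ in place of $\eps$.

\medskip
Fix a realization in $\Omega'$ and put $\bB:=y-\bX$ and $\bw:=\sqrt t\,\bv$. Then
\begin{displaymath}
\bB\bw=(y-\lambda_1)\bw,\qquad\big\|\tau[\bB^{-1}]+\rho(\bw)-H\big\|\leq2\eps/3.
\end{displaymath}
Translating the variable in~\eqref{eq-defZ} by $\bw$ gives the identity
\begin{equation}\label{eq-shift}
Z_y(H,\eps)=(\det\bB)^{-\beta/2}\,\E_{\bg}\Big[\I_{\{\|\rho(\bg+\bw)-H\|\leq\eps\}}\,\re^{-n(y-\lambda_1)(t+2\Re\langle\bw,\bg\rangle)}\Big],
\end{equation}
with $\bg$ as in Lemma~\ref{lem-profile}. By that lemma, the indicator equals one with probability at least $3/4$ for large $N$, uniformly on $\Omega'$. By symmetry, $\Re\langle\bw,\bg\rangle\leq0$ with probability at least $1/2$. Consequently,
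\begin{displaymath}
Z_y(H,\eps)\geq\tfrac14\,\re^{-n(V(y)+\eps+3\eta t)}\qquad\text{on }\Omega'.
\end{displaymath}
Markov's inequality and Proposition~\ref{prop-annealed} now yield
\begin{equation}\label{eq-local}
\limsup_{N\to\infty}\frac1n\ln\P(\Omega_\delta(\Psi))\leq-F_{x+2\eta}(t\Psi)+3\eta t+(C+1)\eps.
\end{equation}

Let $\alpha<I(x)$. For each $\Psi$, pick $t$ with $F_x(t\Psi)>\alpha$. As $F_y(t\Psi)$ is continuous in $y$, we can choose $\eta$, then $\eps$, and then $\delta=\delta_\Psi$ so that the right-hand side of~\eqref{eq-local} is at most $-\alpha$. The compact set $\Sym_L^{+,1}$ is covered by finitely many open balls with centers $\Psi_i$ and radii $\delta_{\Psi_i}$. For $\delta\leq\min_i\delta_{\Psi_i}$, the corresponding events cover $\{|\lambda_1-x|\leq\delta\}$, so $\limsup_NP_\delta^{(N)}(x)\leq-\alpha$. We conclude by letting $\alpha\uparrow I(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-edge}]
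Let $x$ be a limit point of the bounded sequence $(\E\lambda_1)_N$. By Lemma~\ref{lem-conc}(i), there is a subsequence along which $\P(|\lambda_1-x|\leq\delta)\to1$ for every $\delta>0$. Lemma~\ref{lem-conc}(ii) rules out $x<r_\infty$. Propositions~\ref{prop-upper} and~\ref{prop-rate}(iv) rule out $x>r_\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm-weak}: Weak LDP Lower Bound}\label{sect-lower}
The following bound completes the proof of Theorem~\ref{thm-weak}.

\begin{proposition}\label{prop-lower}
If $x>r_\infty$ and $\delta>0$, then $\liminf_{N\to\infty}P_\delta^{(N)}(x)\geq-I(x)$.
\end{proposition}

We first consider the mean of the largest eigenvalue after the shift in Lemma~\ref{lem-tilt}. Let $N\geq L$. By the singular value decomposition, $\rho(\bu)=H$ holds exactly when $U=(H^{1/2},0)\,O$ for an orthogonal ($\beta=1$) or unitary ($\beta=2$) matrix $O$. The factor $O$ conjugates $\bD(\bu)$ by $\Id_L\otimes O^T$, and this conjugation preserves the law of $\bX$. Hence,
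\begin{equation}\label{eq-defell}
\E\lambda_1(\bX+\bD(\bu))=\ell_N(\rho(\bu))
\end{equation}
for a function $\ell_N$ on $\Sym_L^+$. Choosing $O=\Id_N$, we see that
\begin{displaymath}
|\ell_N(H_1)-\ell_N(H_2)|\leq\sum_{j=1}^k\|A_j\|\,\big\|H_1^{1/2}A_jH_1^{1/2}-H_2^{1/2}A_jH_2^{1/2}\big\|.
\end{displaymath}
Thus the $\ell_N$ are equicontinuous, and $\ell_N(0)\to r_\infty$ by Lemma~\ref{lem-edge}. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $\ell_N$ converges locally uniformly to a continuous function $\ell$ with $\ell(0)=r_\infty$. It suffices to prove Proposition~\ref{prop-lower} along each such subsequence. We fix one, and take all limits in this section along it.

\begin{lemma}\label{lem-cost}
Let $H\in\Sym_L^{++}$ and $y>r_\infty$ satisfy $\ell(H)\leq y$. Then, for every $\delta>0$,
\begin{displaymath}
\liminf_{N\to\infty}P_\delta^{(N)}(\ell(H))\geq V(y)-\Phi_y(H).
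\end{displaymath}
\end{lemma}

\begin{proof}
The right-hand side is continuous in $y$ and the left-hand side is non-decreasing in $\delta$, so we may assume that $\ell(H)+2\delta\leq y$. Let $\Omega:=\{|\lambda_1-\ell(H)|\leq\delta\}$. For small $\eps$ and large $N$, every $\bu$ with $\|\rho(\bu)-H\|\leq\eps$ satisfies $|\ell_N(\rho(\bu))-\ell(H)|\leq\delta/2$. For all these $\bu$ and large $N$, \eqref{eq-defell} and Lemma~\ref{lem-conc}(i) give
\begin{displaymath}
\P\big(|\lambda_1(\bX+\bD(\bu))-\ell(H)|\leq\delta\big)\geq\tfrac12.
\end{displaymath}
Integrating the identity of Lemma~\ref{lem-tilt} over these $\bu$ and using Proposition~\ref{prop-annealed}, we find
\begin{equation}\label{eq-lb1}
\E[Z_y(H,\eps)\I_\Omega]\geq\tfrac12\E[Z_y(H,\eps)]\geq\tfrac12\re^{-n(\Phi_y(H)+C\eps)}.
\end{equation}
On $\Omega$ we have $y-\bX\geq\delta$, so $Z_y(H,\eps)\leq\det(y-\bX)^{-\beta/2}\leq\delta^{-nL}$ by~\eqref{eq-gauss}. Lemma~\ref{lem-conc}(iii) therefore shows that, for some $c>0$ and large $N$,
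\begin{equation}\label{eq-lb2}
\E[Z_y(H,\eps)\I_\Omega]\leq\re^{-n(V(y)-\eps)}\,\P(\Omega)+\delta^{-nL}\re^{-cN^2}.
\end{equation}
Combine~\eqref{eq-lb1} and~\eqref{eq-lb2}, and let $N\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-lower}]
Let $\Psi\in\Sym_L^{+,1}$ be such that $\sup_{t\geq0}F_x(t\Psi)<\infty$. If there is no such $\Psi$, there is nothing to prove. Consider the connected set
\begin{displaymath}
\Gamma:=\{G(y):y\geq x\}\cup\{G(x)+t\Psi:t\geq0\}\subset\Sym_L^{++}.
\end{displaymath}
As $y\to\infty$, we have $\ell(G(y))\to\ell(0)=r_\infty<x$. On the other hand, Proposition~\ref{prop-rate}(ii) provides $t$ with $F_x(t\Psi)<0$. For this $t$ we must have $\ell(G(x)+t\Psi)>x$, since otherwise Lemma~\ref{lem-cost} with $y=x$ would produce a probability larger than one. By the intermediate value theorem, $\ell(H)=x$ for some $H\in\Gamma$.

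\medskip
If $H=G(x)+t\Psi$ for some $t\geq0$, Lemma~\ref{lem-cost} with $y=x$ gives the lower bound $-F_x(t\Psi)$. If $H=G(y)$ for some $y\geq x$, the same lemma with this $y$ gives the lower bound $-F_y(0)=0=-F_x(0)$, by Proposition~\ref{prop-rate}(i). In both cases,
\begin{displaymath}
\liminf_{N\to\infty}P_\delta^{(N)}(x)\geq-\sup_{t\geq0}F_x(t\Psi),
\end{displaymath}
and it remains to optimize over $\Psi$.
\end{proof}

\section{Discussion of the Rate Function}\label{sect-rate}
We now prove Proposition~\ref{prop-rate}, independently of Sections~\ref{sect-annealed}--\ref{sect-lower}. Letting $z$ tend to a point $y>r_\infty$ in~\eqref{eq-MDE} gives
\begin{equation}\label{eq-realMDE}
G(y)^{-1}=y-A_0-\cS[G(y)].
\end{equation}

\begin{proof}[Proof of (i) and (ii) of Proposition~\ref{prop-rate}]
For (i), we differentiate in $y$, as in~\cite[Lem.~4.1]{GHR}. The gradient of $\Phi_y$ at $H$ is $y-A_0-\cS[H]-H^{-1}$, which vanishes at $H=G(y)$ by~\eqref{eq-realMDE}. Hence, $\frac{\dx}{\dx y}\Phi_y(G(y))=\Tr G(y)=V'(y)$. As $y\to\infty$, we have $yG(y)\to\Id_L$, so both $\Phi_y(G(y))$ and $V(y)$ equal $L\ln y+o(1)$. The two functions therefore coincide.

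\medskip
Write $G:=G(x)$. By (i), $F_x(T)=\Phi_x(G+T)-\Phi_x(G)$. Expanding and using~\eqref{eq-realMDE}, we obtain
\begin{equation}\label{eq-explicit}
F_x(T)=\Tr[G^{-1}T]-\ln\det(\Id_L+G^{-1}T)-\tfrac12\Tr[T\cS[T]],
\end{equation}
a matrix analog of the formula for variance profiles in~\cite[Sect.~1.3]{DGH}. For $T=t\Psi$, the first term is a positive multiple of $t$ and the second is $\cO(\ln t)$. Since $\Tr[\Psi\cS[\Psi]]=\sum_j\|\Psi^{1/2}A_j\Psi^{1/2}\|_F^2\geq0$, part (ii) follows.
\end{proof}

\begin{proof}[Proof of (iii) of Proposition~\ref{prop-rate}]
For $\theta>0$, set $t_\theta:=L(2\theta+m(x))_+$. By~\eqref{eq-defphi},
\begin{displaymath}
H:=2\theta L\,\phi(\theta,x,\Psi)=G(y_\theta)+t_\theta\Psi,\qquad\Tr H=2\theta L.
\end{displaymath}
In terms of $H$, the definitions~\eqref{eq-defJ} and~\eqref{eq-defK} read
\begin{align*}
2LJ(x,\theta)&=y_\theta\Tr H-L-V(y_\theta)-L\ln(2\theta),\\
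2K(\theta,\phi(\theta,x,\Psi))&=\tfrac12\Tr[H\cS[H]]+\Tr[A_0H]+\ln\det H-L\ln(2\theta).
\end{align*}
Subtracting gives $\cF(\theta,x,\Psi,\beta)=\frac\beta2F_{y_\theta}(t_\theta\Psi)$. For $2\theta\leq-m(x)$, this vanishes by (i). For $2\theta\geq-m(x)$, we have $y_\theta=x$, while $t_\theta$ runs through $[0,\infty)$. Thus $\sup_{\theta\geq0}\cF(\theta,x,\Psi,\beta)=\frac\beta2\sup_{t\geq0}F_x(t\Psi)$. By (ii), this supremum is infinite when $\Tr[\Psi\cS[\Psi]]=0$, so the constraint in~\eqref{eq-rate} does not affect the infimum.
\end{proof}

\begin{proof}[Proof of (iv) of Proposition~\ref{prop-rate}]
With $Y:=G^{-1/2}TG^{-1/2}$, expanding~\eqref{eq-explicit} at zero gives
\begin{displaymath}
F_x(T)=\tfrac12\Tr\big[Y(Y-\widetilde\cS[Y])\big]+\cO(\|Y\|^3),\qquad\widetilde\cS[Y]:=G^{1/2}\cS[G^{1/2}YG^{1/2}]G^{1/2}.
\end{displaymath}
The operator $\widetilde\cS$ on $\Sym_L$ is self-adjoint and order preserving. It suffices to show that its eigenvalues are smaller than one, because then $\inf_\Psi F_x(t\Psi)>0$ for small $t>0$.

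\medskip
The matrix $-G'(x)=\int(x-s)^{-2}\mu(\dx s)$ is positive definite, and hence so is $Q:=-G^{-1/2}G'(x)G^{-1/2}$. Differentiating~\eqref{eq-realMDE} yields $Q=G+\widetilde\cS[Q]$, so that $\widetilde\cS[Q]\leq\gamma Q$ for some $\gamma\in(0,1)$. Suppose that $\widetilde\cS[Y]=\lambda Y$, where $Y\neq0$ is scaled to satisfy $-Q\leq Y\leq Q$. Iterating $\widetilde\cS$ gives $-\gamma^pQ\leq\lambda^pY\leq\gamma^pQ$ for all $p\geq1$, which forces $|\lambda|\leq\gamma$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem-conc} (Concentration)}\label{app}
The argument is standard (cf.~\cite{GZ}) and uses two textbook facts. First, $\sup_N\E\|W_1\|<\infty$, see~\cite[Sect.~4.4]{Vershynin}. Second, by~\cite[Thm.~5.6]{BLM}, a real function $\xi$ of $(W_1,\dots,W_k)$ that is $b$-Lipschitz for the norm $(\sum_j\|W_j\|_F^2)^{1/2}$ satisfies
\begin{equation}\label{eq-concentration}
\P(|\xi-\E\xi|\geq s)\leq2\exp\Big(-\frac{ns^2}{2b^2}\Big),\qquad s>0.
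\end{equation}
The map $(W_1,\dots,W_k)\mapsto\bX$ is Lipschitz for the Frobenius norms, with constant $a:=1+\sum_j\|A_j\|_F$. Since the largest eigenvalue is a $1$-Lipschitz function of the matrix, (i) follows.

\medskip
Next, let $f:\R\to\R$ be Lipschitz. For self-adjoint $\bT,\bT'$ with eigenvalues $s_i,s_j'$ and orthonormal eigenbases $\bv_i,\bv_j'$, we have
\begin{displaymath}
\|f(\bT)-f(\bT')\|_F^2=\sum_{i,j}|\langle\bv_i,\bv_j'\rangle|^2\big(f(s_i)-f(s_j')\big)^2\leq\mathrm{Lip}(f)^2\,\|\bT-\bT'\|_F^2.
\end{displaymath}
Let $T\in\Sym_L$ with $\|T\|_F=1$. By the Cauchy--Schwarz inequality, \eqref{eq-concentration} applies to $\xi=\Tr[T\tau[f(\bX)]]=\frac1N\Tr[(T\otimes\Id_N)f(\bX)]$ with $b=a\,\mathrm{Lip}(f)/\sqrt N$.

\medskip
To identify the mean, let $e\in\K^L$ be a unit vector. The functional $f\mapsto\langle e,\E\,\tau[f(\bX)]e\rangle$ is given by a probability measure. By Lemma~\ref{lem-global}, its moments converge to those of the compactly supported measure $\langle e,\mu(\cdot)e\rangle$. It thus converges weakly with bounded second moments, so $\E\,\tau[f(\bX)]\to\int f\,\dx\mu$ for Lipschitz $f$ as well. Altogether, the event
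\begin{displaymath}
\Big\{\Big\|\tau[f(\bX)]-\int f\,\dx\mu\Big\|>\eps\Big\}
\end{displaymath}
is negligible for every Lipschitz $f$ and every $\eps>0$.

\medskip
For (ii), take $f(s)=(s-y)_+$. Then $\int f\,\dx\mu\neq0$, whereas $f(\bX)=0$ on $\{\lambda_1\leq y\}$. For (iii), we may decrease $\eta$ so that $\eta<y-r_\infty$. The Lipschitz functions $1/\max\{y-s,\eta\}$ and $\ln\max\{y-s,\eta\}$ agree with $1/(y-s)$ and $\ln(y-s)$ on the support of $\mu$, and also on the spectrum of $\bX$ if $\lambda_1\leq y-\eta$. Using them as $f$, and taking the trace in the second case, gives~\eqref{eq-typical}.\qed

\end{document}
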